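\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,mathrsfs,amsfonts}

\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\muu}{{\boldsymbol{\mu}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OOO}{{\mathscr{O}}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\qq}{\mathbin{\sim_{\scriptscriptstyle{\QQ}}}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{claim}[equation]{Claim}
\theoremstyle{definition}
\newtheorem{case}[equation]{}

\title[Fano varieties of large Fano index]
{Fano varieties of large Fano index: a weighted Kobayashi--Ochiai theorem}
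\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a log canonical Fano variety of dimension $n$. Suppose that $-K_X\sim qA$ for a Weil divisor $A$, and let $r$ be the largest local Cartier index of $A$. We prove that $q\le (n+1)r$. If $q\ge nr$, then $X$ is a weighted projective space or a quadric. If $q>(n-1)r$, then $X$ is a weighted projective space or a weighted hypersurface. We also characterize every three-dimensional weighted projective space by its Fano index and local indices.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a smooth Fano variety of dimension $n$ with $-K_X\sim qA$. The theorem of Kobayashi and Ochiai \cite{KO} says that $q\le n+1$, and that the values $n+1$ and $n$ occur only for the projective space and the quadric. This remains true for mildly singular varieties as long as $A$ is Cartier; see \cite{Fujita}, \cite{Sano} for results of this kind. Here we treat the case where $A$ is only a Weil divisor.

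By a \textit{Fano variety} we mean a normal complex projective variety $X$ such that $-K_X$ is $\QQ$-Cartier and ample. Its \textit{Fano index} is the largest integer $q$ such that $-K_X\qq qA$ for a Weil divisor $A$. For terminal threefolds Prokhorov, building on \cite{Suzuki}, proved the following.

\begin{theorem}[{\cite[Theorem 1.4]{P10}}]
\label{th-P}
Let $X$ be a terminal $\QQ$-factorial Fano threefold of Picard number one and Fano index $q$. Then $q\in\{1,\dots,9,11,13,17,19\}$. Under each of the following conditions $X$ is the indicated variety:
\[
\begin{array}{l|l}
q=19&\PP(3,4,5,7)\\
q=17&\PP(2,3,5,7)\\
q=13,\ \dim|-K_X|>5&\PP(1,3,4,5)\\
q=11,\ \dim|-K_X|>10&\PP(1,2,3,5)\\
q\ge 7,\ \text{there are two effective choices of $A$}&\PP(1^2,2,3)\\
-K_X\sim 5A,\ \dim|A|>1&\PP(1^3,2)
\end{array}
\]
\end{theorem}

More terminal threefolds of large index were described in \cite{P13}, \cite{P22}, and some numerical types were excluded in \cite{LL}. Jiang and Liu \cite{JL} obtained the sharp bound $q\le 66$ for canonical threefolds. These works start from a finite list of numerical possibilities given by the orbifold Riemann--Roch formula for threefolds. No such list exists for log terminal threefolds, which form an unbounded family, and none is available in higher dimensions.

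We show that the six characterizations in Theorem \ref{th-P} come from a statement valid in every dimension and for all log canonical singularities. Let $\ind(A,P)$ be the least $m>0$ such that $mA$ is Cartier at $P\in X$. Put
\[
r:=\max_{P\in X}\ind(A,P),\qquad R(X,A):=\bigoplus_{m\ge0}H^0(X,\OOO_X(mA)).
\]
Thus $r$ is the maximum of the local indices and not their least common multiple. For $\PP(3,4,5,7)$ we have $r=7$, while the first Cartier multiple of $A$ is $420A$. We say that $(X,A)$ \textit{is a weighted projective space} if $R(X,A)$ is a polynomial ring, so that $X\simeq\PP(a_0,\dots,a_n)$ and $A=\OOO(1)$. A singular point of a $d$-dimensional variety is \textit{compound Du Val} if some $d-2$ functions cut out a Du Val surface singularity there. Such a point is a hypersurface singularity of multiplicity two.

Our main result is the following.

\begin{theorem}
\label{th-main}
Let $X$ be a log canonical Fano variety of dimension $n\ge2$. Let $-K_X\qq qA$, where $q$ is a positive integer and $A$ is a Weil divisor, and let $r$ be as above.
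\begin{enumerate}
\item\label{main-bound}
We have $q\le (n+1)r$. If $r\ge2$, then $q\le(n+1)r-2$, and for $n\ge3$ equality holds exactly when $(X,A)$ is $\PP(r-1,r-1,r,\dots,r)$.
\item\label{main-first}
If $q\ge nr$, then either $(X,A)$ is a weighted projective space, or $r=1$, $q=n$ and $X$ is a quadric in $\PP^{n+1}$.
\item\label{main-second}
Let $-K_X\sim qA$. Assume that $q>(n-1)r$, or that $q=(n-1)r$, $r\ge2$ and $X$ is log terminal. Then either $(X,A)$ is a weighted projective space, or
\[
R(X,A)\simeq\CC[t_0,\dots,t_{n+1}]/(f),
\]
where the weighted homogeneous polynomial $f$ defines a compound Du Val singularity at the origin.
\end{enumerate}
\end{theorem}

Neither $\QQ$-factoriality nor a condition on the Picard number is assumed. If in \eqref{main-second} we only have $-K_X\qq qA$, then the conclusion holds for the cyclic cover defined by the torsion class $K_X+qA$, because $r$ does not increase under this cover. The bounds in \eqref{main-first} and \eqref{main-second} cannot be lowered in general, see \S\ref{sect-examples}.

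All six varieties in Theorem \ref{th-P} satisfy $q>2r$, so they lie in the range of \eqref{main-second}. The next theorem distinguishes weighted projective spaces from hypersurfaces. In dimension three it applies to all weights. Put
\[
X_m:=\{P\in X\mid m\text{ divides }\ind(A,P)\},\qquad
N:=\sum_{m\ge1}\varphi(m)(\dim X_m+1),
\]
where $\varphi$ is Euler's function and $\dim\varnothing=-1$. For example, if $A$ fails to be Cartier only at finitely many points, with pairwise coprime indices $r_i$, then $N=n+1+\sum(r_i-1)$.

\begin{theorem}
\label{th-N}
In the setting of Theorem \textup{\ref{th-main}} we have $q\le N$. Assume that $n\le3$ or that $q>(n-1)r$. Then $q=N$ if and only if $(X,A)$ is a weighted projective space.
\end{theorem}

Once the baskets are known, this gives the six identifications in Theorem \ref{th-P}, see \ref{deduction}. Our method does not give the list of indices in that theorem. We do not know whether the last assertion of Theorem \ref{th-N} holds when $n\ge4$ and $q\le(n-1)r$.

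The minimal log discrepancy at the vertex of $\Spec R(X,A)$ is at least $q/r$. So Theorem \ref{th-main} is related to Shokurov's conjecture that minimal log discrepancies do not exceed the dimension. Li and Zhou \cite{LZ} proved that conjecture for isolated Fano cone singularities by means of orbifold rational curves. Their result implies $q\le(n+1)r$ when the cone is smooth outside its vertex.

The proof has two ingredients. First, the Hilbert function of $R(X,A)$ is a polynomial plus oscillating terms of frequency at least $1/r$. We sum it against a function of known sign whose Fourier transform is supported in $[-1/r,1/r]$. This bounds $q$ and produces sections of small degree. Test functions of this shape come from the extremal problems of Logan \cite{Logan}, see also \cite{GIT}. Second, we cut the cone by these sections and pass to minimal log canonical centers, as in Ambro's construction of ladders \cite{Ambro}. The process either reaches a Du Val surface or shows that the maximal ideal of the vertex has a large log canonical threshold. The use of this threshold to bound the multiplicity is a known idea, cf. \cite{TW}.

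\section{Preliminaries, cones and their log canonical centers}

\subsection*{Notation}
The ground field is $\CC$. We write LC, KLT and PLT for log canonical, Kawamata log terminal and purely log terminal \cite{KM}. A \textit{graded ring} is a finitely generated algebra $S=\bigoplus_{m\ge0}S_m$ with $S_0=\CC$. Its \textit{degrees} are the integers $m$ with $S_m\ne0$. The group $\CC^*$ acts on $\Spec S$ and fixes the vertex $o$. For $\dim S>0$ we use the following notation:

$b(S)$\quad is the least positive degree of $S$;

$r(S)$\quad is the largest order of the stabilizer of a point of $\Spec S\setminus\{o\}$;

$s(S)$\quad is the least $m$ with $(\omega_S)_m\neq0$, for $S$ Cohen--Macaulay;

$H_M(t)$\quad is the Hilbert series of a finitely generated graded module $M$.

\noindent
Thus $-s(S)$ is the $a$-invariant of $S$. If $x$ is a homogeneous non-zerodivisor of positive degree, then $\omega_{S/(x)}=(\omega_S/x\omega_S)(\deg x)$, so $s(S/(x))=s(S)-\deg x$. On passing to a quotient ring, $r(S)$ does not increase and $b(S)$ does not decrease.

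\begin{lemma}
\label{lemma-poles}
Let $Y=\Spec S$ and let $Y^\zeta$ be the fixed locus of $\zeta\in\CC^*$. The order of the pole of $H_M(t)$ at $\zeta$ is at most $\dim Y^\zeta$.
\end{lemma}

\begin{proof}
The set $Y^\zeta$ is defined by homogeneous elements whose degrees $m$ satisfy $\zeta^m\ne1$. Add $\dim Y^\zeta$ further homogeneous elements so that the only common zero is $o$. Then $M$ is finite over the subalgebra generated by all these elements. Hence $H_M(t)\prod(1-t^{m_i})$ is a Laurent polynomial, where the $m_i$ are their degrees.
\end{proof}

\begin{case}
Let $S$ be Cohen--Macaulay of dimension $\delta\ge1$. By Serre's formula \cite[Theorem 4.4.3]{BH} and local duality, the rational function $H_S$ has degree $-s(S)$, and for all $m\in\ZZ$
\begin{equation}
\label{eq-serre}
\dim S_m+(-1)^{\delta-1}\dim(\omega_S)_{-m}=\sum_\zeta p_\zeta(m)\zeta^m .
\end{equation}
Here the $p_\zeta$ are polynomials of degree at most $\delta-1$, and $\zeta^{-1}$ runs over the poles of $H_S$. By Lemma \ref{lemma-poles} every such $\zeta$ is a root of unity of order at most $r(S)$.
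\end{case}

\begin{case}
Let $R$ be a normal graded domain of dimension at least two and let $Y=\Spec R$. Let $B$ be an effective $\CC^*$-invariant $\QQ$-divisor such that $L(K_Y+B)$ is Cartier for some $L>0$. The sections of this divisor are rational $L$-canonical forms. They form a free graded $R$-module of rank one, with $\deg dx=\deg x$. We write the degree of its generator as $L\cdot q(Y,B)$. For a homogeneous $x\in R$ we have
\[
q(Y,B+c\dv x)=q(Y,B)-c\deg x .
\]
The next fact is standard.
\end{case}

\begin{lemma}
\label{lemma-cone}
Assume that $(Y,B)$ is LC outside $o$. Then $(Y,B)$ is LC if and only if $q(Y,B)\ge0$. In this case $o$ is an LC center if and only if $q(Y,B)=0$.
\end{lemma}

\begin{proof}
Let $g\in R$ be homogeneous of degree $m>0$ and let $V:=\{g=1\}$. The action map $V\times\CC^*\to\{g\ne0\}$ is an \'etale $\muu_m$-cover. The blowup of $Y$ defined by the grading is covered by the charts $(V\times\CC)/\muu_m$. Let $u$ be the coordinate on $\CC$. The generator of $L(K_Y+B)$ pulls back to $u^{Lq(Y,B)}(du/u)^L$ times a generator of $L(K_V+B|_V)$. So the crepant pull-back of $B$ to $V\times\CC$ is
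\[
B|_V\times\CC+\bigl(1-q(Y,B)\bigr)\,(V\times\{0\}).
\]
The pair $(V,B|_V)$ is LC, and both assertions follow from \cite[Proposition 5.20]{KM}.
\end{proof}

\begin{case}
\label{case-centers}
An LC pair has finitely many LC centers, and an intersection of LC centers is a union of LC centers \cite[Theorem 9.1]{Fujino}. A minimal LC center is normal and has rational singularities (\cite{Kawamata98}, \cite[Theorem 7.2]{FG}). In particular, it is Cohen--Macaulay.

If $(Y,B)$ as above is LC, then its LC centers are $\CC^*$-invariant, so they all contain $o$. Hence one of them is contained in all the others. We call it \textit{the minimal center} of $(Y,B)$. If the pair is KLT, the minimal center is $Y$ by convention. It has rational singularities in this case too.

We also use the fact that a graded ring $S$ with rational singularities satisfies $s(S)>0$ \cite{Flenner}.
\end{case}

\begin{lemma}
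\label{lemma-s}
Let $(Y,B)$ be LC with minimal center $W=\Spec S\ne\{o\}$. Then $s(S)\ge q(Y,B)$.
\end{lemma}

\begin{proof}
Let $m$ be an integer with $0\le m<q(Y,B)$. We have to show that $s(S)>m$. Choose $L\ge m+2$ so that $o$ is the only common zero of $R_L$. Adjoin variables $y_1,\dots,y_{L-m}$ of degree one, and let $F\in R[y]$ be a general element of degree $L$. Let $Y'$, $B'$, $W'$ be the intersections of $\{F=0\}$ with the products of $Y$, $B$, $W$ by $\CC^{L-m}$.

By Bertini's theorem $Y'$ and $W'$ are normal outside the vertex. They have depth at least two at the vertex, so they are normal varieties. Again by Bertini's theorem, outside the vertex the pair $(Y',B')$ is LC and its LC centers are cut out on those of the product. By adjunction,
\[
q(Y',B')=q(Y,B)+(L-m)-L>0 .
\]
By Lemma \ref{lemma-cone} the pair $(Y',B')$ is LC and the vertex is not an LC center. So $W'$ is its minimal center and has rational singularities. Therefore $0<s(S[y]/(F))=s(S)-m$.
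\end{proof}

\begin{lemma}
\label{lemma-slice}
Assume that $Y$ is KLT of dimension $d$. Let $x_i$ be elements of the maximal ideal $\mm$ of $o$ such that $(Y,\sum c_i\dv x_i)$ is LC, where $c_i>0$.
\begin{enumerate}
\item If $\sum c_i>d-1$, then $R$ is a polynomial ring.
\item If $\sum c_i>d-2$ and $R$ is Gorenstein, then $o\in Y$ is smooth or compound Du Val.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $l=d-1$ in (i) and $l=d-2$ in (ii). Since $Y$ is KLT and $l<\sum c_i$, the pair $(Y,\mm^l)$ is KLT. If $l>0$, let $D$ be the divisor of a general linear combination of generators of $\mm$. On a log resolution of $\mm$, the pull-back of $D$ is the divisor of $\mm$ plus a general member of a free linear system. Hence $(Y,D+\mm^{l-1})$ is PLT. So $D$ is normal \cite[Proposition 5.51]{KM}, and $(D,\mm^{l-1}|_D)$ is KLT by adjunction.

Repeating this, we find $l$ functions that cut out a KLT germ of dimension $d-l$ at $o$. In (i) this germ is a smooth curve. Then $Y$ is smooth at $o$, and $R$ is a polynomial ring. In (ii) the germ is a Gorenstein KLT surface, so it is smooth or Du Val.
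\end{proof}

\section{Computations with Hilbert functions}

Fix an integer $\delta\ge1$ and real numbers $\theta$ and $\rho\ge1$. Consider the entire function
\[
w(x):=\frac{\sin^2\bigl(\pi(x-\theta)/\rho\bigr)}{\prod_{j=0}^{\delta}(x-\theta+j\rho)} .
\]
Its set of zeros is $\theta+\rho\ZZ$. On the real line
\begin{equation}
\label{eq-signs}
w(x)\ge0\ \text{ for }x\ge\theta,\qquad
(-1)^{\delta-1}w(x)\ge0\ \text{ for }x\le\theta-\delta\rho .
\end{equation}

\begin{lemma}
\label{lemma-sum}
Let $S$ be a Cohen--Macaulay graded ring of dimension $\delta$ with $r(S)\le\rho$. Then
\begin{equation}
\label{eq-sum}
\sum_m w(m)\dim S_m+(-1)^{\delta-1}\sum_m w(-m)\dim(\omega_S)_m=0 .
\end{equation}
\end{lemma}

\begin{proof}
The terms of both series are $O(m^{-2})$. Let $0\le l\le\delta-1$ and $g(x):=x^lw(x)$. By \eqref{eq-serre} it suffices to prove that $\sum_{m\in\ZZ}g(m)\zeta^m=0$ for every root of unity $\zeta=e^{2\pi i\alpha}$ of order at most $\rho$. Put
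\[
\hat g(\xi):=\int_{-\infty}^{\infty}g(x)e^{2\pi i\xi x}\,dx .
\]
If $|\xi|\ge1/\rho$, then the integrand is an entire function which is $O(|x|^{-2})$ in the upper or in the lower half-plane. So $\hat g(\xi)=0$.

Next, put $z_j:=\theta-j\rho$. By partial fractions, $g$ is a linear combination of the functions $\sin^2(\pi(x-z_j)/\rho)/(x-z_j)$. Each of them is odd with respect to $z_j$ and tends to zero at infinity. Hence its integral over $[-M,M]$ tends to zero as $M\to\infty$. Therefore $\hat g(0)=0$.

The Poisson summation formula gives
\[
\sum_{m\in\ZZ}g(m)\zeta^m=\sum_{m\in\ZZ}\hat g(\alpha+m).
\]
Each $\alpha+m$ is a rational number with denominator at most $\rho$. So it is zero or has absolute value at least $1/\rho$, and the right-hand side vanishes.
\end{proof}

\begin{proposition}
\label{prop-key}
Let $S$ be a Cohen--Macaulay graded ring of dimension $\delta\ge1$, and let $r\ge r(S)$ be an integer. Write $s=s(S)$ and $b=b(S)$.
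\begin{enumerate}
\item\label{key-a} We have $s\le\delta r$.
\item\label{key-b} If $s\ge(\delta-1)r$, then $b\le r$. If moreover $b=r$, then all degrees of $S$ are divisible by $r$.
\item\label{key-c} Assume that $S$ is Gorenstein, $\delta\ge3$ and $s\ge(\delta-2)r$. If $s=(\delta-2)r$, assume also that some degree of $S$ is not divisible by $r$. Then
\[
b<\frac{s}{\delta-2},\qquad\text{and so}\qquad s-b>(\delta-3)r .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
We begin with two observations. First, suppose that all degrees of $S$ lie in $\rho\ZZ$. Then their greatest common divisor $e$ is at least $\rho$. The group $\muu_e$ acts trivially on $\Spec S$, so $\rho\le r$. Second, if $\rho\ge r$ and $\theta-\delta\rho\ge-s$, then \eqref{eq-signs} and \eqref{eq-sum} give
\begin{equation}
\label{eq-ineq}
\sum_m w(m)\dim S_m\le0 .
\end{equation}

(i) Suppose that $s>\delta r$. Take $\theta=0$ and $\rho=s/\delta>r$. All terms in \eqref{eq-ineq} are non-negative, so they vanish. Thus all degrees of $S$ lie in $\rho\ZZ$, a contradiction.

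(ii) Take $\rho=r$. Then \eqref{eq-ineq} holds for every $\theta\ge r$. Suppose that $b>r$, and take $\theta=r+\frac12$. Then $w(m)\ge0$ for $m\ge b$. Exactly two factors of the denominator of $w$ are negative at $x=0$, and the numerator is non-zero there. So $w(0)>0$, which contradicts \eqref{eq-ineq}. Now let $b=r$, and take $\theta=r$. Then $w(0)=0$ and all terms in \eqref{eq-ineq} are non-negative. Hence all degrees of $S$ lie in $r\ZZ$.

(iii) Take $\theta=\rho=s/(\delta-2)\ge r$. The roots of the denominator of $w$ are
\[
\rho,\ 0,\ -\rho,\ \dots,\ -s,\ -s-\rho .
\]
Hence $w(-s-x)=(-1)^{\delta-1}w(x)$. Since $\omega_S\simeq S(-s)$, the two summands in \eqref{eq-sum} are equal. So $\sum w(m)\dim S_m=0$. We have $w(0)=0$. If $b\ge\rho$, then all terms are non-negative, and all degrees of $S$ lie in $\rho\ZZ$. This forces $\rho=r$ and contradicts our assumption. Thus $b<\rho$, and $s-b>(\delta-3)\rho\ge(\delta-3)r$.
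\end{proof}

\section{The main construction}
\label{sect-constr}

\begin{case}
From now on $X$, $A$, $q$, $r$ are as in Theorem \ref{th-main}. Put
\[
R:=R(X,A),\qquad Y:=\Spec R,\qquad d:=\dim Y=n+1 .
\]
The ring $R$ is normal, and $R_m\ne0$ for all $m\gg0$. The stabilizer of a point of $Y\setminus\{o\}$ lying over $P\in X$ has order $\ind(A,P)$. So $r(R)=r$, and the action is free in codimension one. The slices $V$ from the proof of Lemma \ref{lemma-cone} are finite covers of open subsets of $X$, \'etale in codimension one. Hence $Y\setminus\{o\}$ is LC, and it is KLT if and only if $X$ is. The module of sections of $LK_Y$ is $\bigoplus_m H^0(X,LK_X+mA)$, cf. \cite{Watanabe}. Therefore $q(Y,0)=q$, and $\omega_R\simeq R(-q)$ if $-K_X\sim qA$. By Lemma \ref{lemma-cone}, the variety $Y$ is LC and $o$ is not an LC center.
\end{case}

\begin{case}
We construct LC pairs $(Y,B_i)$ with minimal centers $Y_i=\Spec S_i$, starting from $B_0=0$. Suppose that $Y_{i-1}\ne\{o\}$. Put $b_i:=b(S_{i-1})$, and choose $x_i\in R_{b_i}$ with non-zero image in $S_{i-1}$. Let $c_i$ be the largest number such that the pair $(Y,B_i)$ is LC, where
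\[
B_i:=B_{i-1}+c_i\dv x_i .
\]
The divisor $\dv x_i$ does not contain $Y_{i-1}$, so it contains no LC center of $(Y,B_{i-1})$. Hence $0<c_i\le1$. Some LC center of $(Y,B_i)$ lies in $\dv x_i$, and the old LC centers remain LC centers. Thus
\[
Y_i\subset Y_{i-1}\cap\{x_i=0\}.
\]
The process stops with $Y_k=\{o\}$ for some $k\ge1$. By Lemma \ref{lemma-cone} and the definition of $b_i$,
\begin{equation}
\label{eq-total}
c_1b_1+\dots+c_kb_k=q,\qquad b_1\le\dots\le b_k .
\end{equation}
Put $q_i:=q-b_1-\dots-b_i$. For $i<k$ the ring $S_i$ has rational singularities, and by Lemma \ref{lemma-s}
\begin{equation}
\label{eq-steps}
s(S_i)\ge q(Y,B_i)\ge q_i,\qquad \dim S_i\le d-i,\qquad r(S_i)\le r .
\end{equation}
\end{case}

\begin{lemma}
\label{lemma-klt}
We have $q\le(n+1)r$. If $q>(n-1)r$, then $Y$ is KLT.
\end{lemma}

\begin{proof}
By \eqref{eq-steps} and Proposition \ref{prop-key}\eqref{key-a} we have $q\le s(S_0)\le r\dim S_0$. If $Y$ is not KLT, then $Y_0$ lies in the singular locus of $Y$, so $\dim S_0\le n-1$.
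\end{proof}

\section{Case $q\ge(n-1)r$}

In this section we prove \eqref{main-second} of Theorem \ref{th-main}. Under its assumptions $Y$ is KLT, so $S_0=R$. This ring is Gorenstein with $s(R)=q\ge(d-2)r$. It suffices to show that $o\in Y$ is smooth or compound Du Val. Indeed, in the second case the embedding dimension is $d+1$, so $R$ has $n+2$ homogeneous generators and one relation.

\begin{case}
Let $j\le\min(k,d-2)$ be the largest integer such that
\[
S_i=S_{i-1}/(x_i)\qquad\text{for all }1\le i\le j .
\]
For $i\le j$ the ring $S_i$ is Gorenstein of dimension $d-i$, and $s(S_i)=q_i$.

If $j=d-2$, then $x_1,\dots,x_{d-2}$ cut out a Gorenstein surface with rational singularities. This surface is smooth or Du Val, and we are done.

So assume that $j\le d-3$. We apply Proposition \ref{prop-key}\eqref{key-c} to $S_0,\dots,S_j$ in turn. It applies to $S_0$ also when $q=(d-2)r$, because then $r\ge2$ and $R$ has all large degrees. Each application gives the strict inequality needed for the next one. We obtain
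\begin{equation}
\label{eq-qj}
b_1<\frac q{d-2},\qquad q_j\ge(d-j-2)r,\qquad q_{j+1}>(d-j-3)r\ge0 .
\end{equation}
In particular $q(Y,B_{j+1})>0$, so $k\ge j+2$.
\end{case}

\begin{claim}
We have $b_{i+1}\le r$ for $j+1\le i<k$.
\end{claim}

\begin{proof}
By induction we may assume that $b_l\le r$ for $j+2\le l\le i$. By Proposition \ref{prop-key}\eqref{key-b} it suffices to show that $s(S_i)\ge(\dim S_i-1)r$.

First let $\dim S_i\le d-i-1$. Then \eqref{eq-steps} and \eqref{eq-qj} give
\[
s(S_i)\ge q_{j+1}-(i-j-1)r>(d-i-2)r\ge(\dim S_i-1)r .
\]

Now let $\dim S_i=d-i$. Then for each $1\le l\le i$ the ring $S_l$ is a quotient of the Cohen--Macaulay ring $T_l:=S_{l-1}/(x_l)$ and has the same dimension. Hence
\[
\omega_{S_l}=\operatorname{Hom}_{T_l}(S_l,\omega_{T_l})\subset\omega_{T_l},
\qquad s(S_l)\ge s(S_{l-1})-b_l .
\]
For $l=j+1$ this can be improved. The ring $T_{j+1}$ is Gorenstein with canonical module $T_{j+1}(-q_{j+1})$. By the choice of $j$, the kernel of $T_{j+1}\to S_{j+1}$ is non-zero. So its annihilator is a proper homogeneous ideal. Such an ideal has no non-zero elements of degree less than $b(S_j)=b_{j+1}$. Therefore
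\[
s(S_{j+1})\ge q_{j+1}+b_{j+1}=q_j .
\]
Together with \eqref{eq-qj} this gives
\[
s(S_i)\ge q_j-(i-j-1)r\ge(d-i-1)r=(\dim S_i-1)r .\qedhere
\]
\end{proof}

By the claim $b_k\le r$. So by \eqref{eq-total} all $b_i$ are at most $r$, and
\[
\sum c_i\ge q/r\ge d-2 .
\]
If $q=(d-2)r$, then $b_1<r$ by \eqref{eq-qj}, and the first inequality is strict. Thus $\sum c_i>d-2$ in all cases. Now Lemma \ref{lemma-slice}(ii) finishes the proof of \eqref{main-second}.

\section{Case $q\ge nr$}

\begin{case}
\textbf{Proof of \eqref{main-first} of Theorem \ref{th-main}.}
By Lemma \ref{lemma-klt} the variety $Y$ is KLT. Suppose that $i<k$ and $b_1,\dots,b_i\le r$. By \eqref{eq-steps},
\[
s(S_i)\ge q-ir\ge(d-i-1)r\ge(\dim S_i-1)r .
\]
So $b_{i+1}\le r$ by Proposition \ref{prop-key}\eqref{key-b}. By induction all $b_i$ are at most $r$, and \eqref{eq-total} gives $\sum c_i\ge q/r\ge d-1$. If $\sum c_i>d-1$, then $R$ is a polynomial ring by Lemma \ref{lemma-slice}(i).

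Otherwise $q=nr$ and $b_1=r$. By Proposition \ref{prop-key}\eqref{key-b} all degrees of $R$ are divisible by $r$, so $r=1$. This is the classical case, and we recall the argument. By Lemma \ref{lemma-poles} and the inequality $s(R)\ge n$,
\[
H_R(t)=(1+ct)/(1-t)^{n+1}
\]
for some integer $c$. The two leading terms of the Riemann--Roch formula give $A^n=1+c$ and $-K_X\cdot A^{n-1}=n+1+(n-1)c$. Since $-K_X\qq nA$, we get $c=1$. Then $s(R)=n$, so $|K_X+nA|\ne\varnothing$ and $-K_X\sim nA$. By \eqref{main-second} the ring $R$ has at most $n+2$ generators. Since $\dim R_1=n+2$, they all have degree one, and $X$ is a quadric.
\end{case}

\begin{case}
\textbf{Proof of \eqref{main-bound} of Theorem \ref{th-main}.}
The first inequality is in Lemma \ref{lemma-klt}. Let $r\ge2$ and $q\ge(n+1)r-2$. Then $q\ge nr$, so $(X,A)$ is $\PP(a_0,\dots,a_n)$ with $q=\sum a_i$ and $r=\max a_i$. The action on $Y$ is free in codimension one, so at least two weights differ from $r$. Hence $q=(n+1)r-2$ and the weights are $r-1,r-1,r,\dots,r$. Conversely, for $n\ge3$ these weights define an action which is free in codimension one, so the bound is attained.
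\end{case}

\section{Case $q=N$}

\begin{case}
\textbf{Proof of Theorem \ref{th-N}.}
If $\zeta$ is a root of unity of order $m$, then $\dim Y^\zeta=\dim X_m+1$. So $N$ is the degree of the polynomial
\[
Q(t):=\prod_\zeta(1-\zeta^{-1}t)^{\dim Y^\zeta}.
\]
For $\PP(a_0,\dots,a_n)$ we have $Q=\prod(1-t^{a_i})$, and hence $N=q$.

By Lemma \ref{lemma-poles} the product $QH_{S_i}$ is a polynomial. We claim that
\begin{equation}
\label{eq-deg}
\deg(QH_{S_i})\le N-q+b_1+\dots+b_i,\qquad 0\le i\le k .
\end{equation}
For $i<k$ the left-hand side equals $N-s(S_i)$, and we use \eqref{eq-steps}. For $i=k$ it equals $N$, and we use \eqref{eq-total}. Taking $i=0$ we get $q\le N$.

Now let $q=N$. Then $H_{S_0}=1/Q$, which has a pole of order $d$ at $t=1$. So $S_0=R$ and $Y$ is KLT. Moreover $s(R)=q$, so $|K_X+qA|\ne\varnothing$. Thus $-K_X\sim qA$ and $R$ is Gorenstein.
\end{case}

\begin{claim}
If $q=N$, then $S_1=R/(x_1)$ and $S_2=R/(x_1,x_2)$.
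\end{claim}

\begin{proof}
Let $i\in\{1,2\}$ and assume that $S_{i-1}=R/(x_1,\dots,x_{i-1})$. Let $I$ be the kernel of $S_{i-1}/(x_i)\to S_i$. Since $H_R=1/Q$, we have
\[
G:=QH_I=\prod_{l\le i}(1-t^{b_l})-QH_{S_i}.
\]
By \eqref{eq-deg} this is a polynomial of degree at most $b_1+\dots+b_i$. It is divisible by $t^{b_i}$, because $I$ vanishes in degrees less than $b_i$. It has a zero of order at least $i$ at $t=1$, because the support of $I$ has dimension at most $d-i$.

If $i=1$, then $G$ is a multiple of the monomial $t^{b_1}$ by a constant, and $G(1)=0$. So $G=0$.

Let $i=2$ and write $G=\sum g_mt^m$. Since $Q=1/H_R\equiv1\bmod t^{b_1}$, we have $g_m=\dim I_m\ge0$ for $m<b_1+b_2$. From $G(1)=G'(1)=0$ we get
\[
\sum_m(b_1+b_2-m)g_m=0 .
\]
Hence $g_m=0$ for $m<b_1+b_2$, and then $G(1)=0$ gives $G=0$. In both cases $I=0$.
\end{proof}

If $n\le3$, the claim shows that $x_1,\dots,x_{d-2}$ cut out a Gorenstein surface with rational singularities. So $o\in Y$ is smooth or compound Du Val. If $q>(n-1)r$, the same holds by \eqref{main-second} of Theorem \ref{th-main}.

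Suppose that $R$ is not a polynomial ring. Then $R=\CC[t_0,\dots,t_{n+1}]/(f)$, where $f$ has no linear terms. Put $a_i:=\deg t_i$ and $e:=\deg f$. Let $\zeta$ be a primitive $e$-th root of unity, and let $l$ be the number of weights $a_i$ divisible by $e$. The corresponding $l$ variables cannot occur in $f$. So $\dim Y^\zeta=l$, and $1/Q$ has a pole of order $l$ at $\zeta$. But
\[
H_R=(1-t^e)\big/\prod(1-t^{a_i})
\]
has a pole of order $l-1$ there (a zero if $l=0$). This contradicts $H_R=1/Q$ and proves Theorem \ref{th-N}.

\begin{case}
\label{deduction}
\textbf{Terminal threefolds.}
At a terminal threefold point every $\QQ$-Cartier Weil divisor is locally linearly equivalent to a multiple of $K_X$ \cite[Lemma 5.1]{Kawamata88}. So if $-K_X\sim qA$, then $\ind(A,P)$ is the usual index of $P$. In the six cases of Theorem \ref{th-P}, the indices of the non-Gorenstein points are computed in \cite[Proposition 3.6, Lemma 3.9]{P10}. (For $q=7$ this is done on a finite cover of $X$, which is afterwards shown there to be trivial.) They are as follows:
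\[
\begin{array}{c|cccccc}
q&19&17&13&11&7&5\\ \hline
\text{indices}&(3,4,5,7)&(2,3,5,7)&(3,4,5)&(2,3,5)&(2,3)&(2)
\end{array}
\]
In each column $q=4+\sum(r_i-1)=N$. By Theorem \ref{th-N}, any terminal Fano threefold with these invariants is a weighted projective space. Its singularities are isolated, so its weights other than $1$ are the listed indices.
\end{case}

\section{Examples}
\label{sect-examples}

Let $S$ be a normal Gorenstein graded domain, and let $R:=S[y_1,\dots,y_l]$ with $\deg y_i=r$. In each example below $\CC^*$ acts on $\Spec R$ freely in codimension one, and $r(R)=r$. So for $X:=\Proj R$ and $A:=\OOO(1)$ we have $R(X,A)=R$ and
\[
-K_X\sim qA,\qquad q=s(S)+lr .
\]

\begin{case}
Let $n\ge3$ and $r=2p+1\ge3$. Take $S=\CC[u^2,uv,v^2]$ with $\deg u=\deg v=p$, and $l=n-1$. Then $X$ is log terminal and $q=nr-1$. This $X$ is the quotient of $\PP(p,p,r,\dots,r)$ by an involution acting freely in codimension one. Hence $\Cl(X)$ has torsion, and $X$ is not a weighted projective space. So the bound in \eqref{main-first} of Theorem \ref{th-main} is optimal for all $n\ge3$ and all odd $r\ge3$.
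\end{case}

\begin{case}
Let $n\ge2$ and $r\ge1$. Take for $S$ the homogeneous coordinate ring of an elliptic normal curve of degree at least $4$, and $l=n-1$. Then $X$ is log canonical, $q=(n-1)r$, and $R$ is not a hypersurface ring. So the condition $q>(n-1)r$ in \eqref{main-second} is optimal for all $n$ and $r$.
\end{case}

\begin{case}
Let $n\ge4$ and $r\ge2$. Take for $S$ the anticanonical ring of a smooth del Pezzo surface of degree at least $4$, with all degrees multiplied by $r-1$, and $l=n-2$. Then $X$ is log terminal, $q=(n-1)r-1$, and $R$ is not a hypersurface ring. So for $n\ge4$ the log terminal bound in \eqref{main-second} is optimal too. A smooth intersection of two quadrics shows that the assumption $r\ge2$ is needed there.
\end{case}

\begin{case}
Finally, let $n\ge3$. Take for $S$ the graded ring of any Du Val singularity, for $r$ a prime greater than the degrees of its generators, and $l=n-1$. Then $q=s(S)+(n-1)r>(n-1)r$. Thus equations of all the types $A$, $D$, $E$ occur in \eqref{main-second}.
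\end{case}

\end{document}
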